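# Multiple Context-Free Symbolic Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that the language of a unimodal map cannot be context-free unless it is regular. We determine exactly how far this statement extends in the hierarchy of multiple context-free grammars. It holds for grammars of dimension $m$ and rank $r$ if and only if $m=1$ or $r=1$. Dimension two and rank two suffice for every non-recurrent kneading sequence with a primitive substitutive tail, and regularity of unimodal languages is undecidable at this level. In contrast, the Fibonacci map and the infinitely renormalizable maps have no multiple context-free grammar of any dimension or rank.

## I. Introduction

A unimodal map defines a formal language, whose words record the visits of orbits to the two sides of the turning point. The kind of grammar needed to generate this language is a measure of the complexity of the map.

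Xie and Wang showed that the language is regular exactly when the kneading sequence is eventually periodic [1,2]. Non-regular examples come from the accumulation of period doubling [3,4,5] and from Fibonacci and other aperiodic kneading sequences [2,6]. The grammars found for such examples are indexed grammars or parallel rewriting systems, which can duplicate information. No properly context-free example turned up, and Xie conjectured that none exists [2]. This is the conjecture in point 11 of Hao's survey [7]. Johnson treated the parallel question for $\beta$-shifts [8].

Multiple context-free grammars [9,10] extend context-free grammars without allowing duplication. Their languages are semilinear and can be parsed in polynomial time. They are graded by two integers, dimension and rank, and dimension one gives the context-free languages. Since these grammars cannot copy, one might expect the conjecture to hold for all of them.

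We show that it fails as soon as both integers reach two. A unimodal language is defined by inequalities. A grammar may therefore *guess* a second copy of a word, provided that every wrong guess gives a smaller word that is still admissible.

We also prove that the conjecture holds in all the remaining classes. For dimension one, the original conjecture, this is a short consequence of a theorem of Berstel and Boasson [11], and we claim no novelty for that case. The other negative results need a different method, since the usual strong pumping lemma fails for multiple context-free languages [12].

## II. Unimodal Mappings

For finite or infinite words over an ordered alphabet, write $p\prec q$ if they differ at some position and $p$ has the smaller letter at the first such position. This relation is transitive. It is preserved by adding a common prefix and by adding arbitrary suffixes. Write $p\preceq q$ for "$p\prec q$ or $p=q$". A morphism $h$ is *increasing* if $a<b$ implies $h(a)\prec h(b)$. It then preserves $\prec$.

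Label the increasing branch of the map by $0$ and the decreasing branch by $1$. Put
$$\theta(p)_n=p_1+\cdots+p_n \pmod 2 .$$
The unimodal order is given by $p\lhd q\iff\theta(p)\prec\theta(q)$. A *kneading sequence* is an infinite binary word $K=1\cdots$ with no shift $\rhd K$. Its language is
$$L(K)=\{p\in\{0,1\}^*:\ \text{no suffix of }p\text{ is }\rhd K\}.$$
*Aperiodic* will mean not eventually periodic. Every aperiodic kneading sequence is realized by a logistic map [13]. We call $K$ *non-recurrent* if one of its prefixes occurs in it only once. The *cutting times* of an aperiodic $K$ are
$$S_0=1,\qquad S_k=\min\{n>S_{k-1}:K_n\ne K_{n-S_{k-1}}\}.$$

An infinite word is *morphic* if it is a letter-to-letter image of a fixed point generated by iterating a morphism. It is *primitive substitutive* if the morphism can be taken primitive. Equivalently, it is morphic and uniformly recurrent [14].

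In a multiple context-free grammar each nonterminal derives tuples of words. A typical rule is
$$A(XX'Y,\,Y')\leftarrow B(X,Y),\ C(X',Y').$$
The entries on the left are words in terminals and variables, and each variable is used at most once. The *dimension* is the largest size of a tuple. The *rank* is the largest number of nonterminals on a right side. Let $\mathcal M(m,r)$ be the class of languages generated with dimension at most $m$ and rank at most $r$, where $m,r\ge1$.

We use the following standard facts [9,10]. One may require each variable to be used exactly once. Every $\mathcal M(m,r)$ is closed under letter-to-letter transductions such as $\theta$. The class $\mathcal M(2,2)$ is effectively closed under rational transductions, union, product and star.

The results are as follows.

**Theorem 1.** *The class $\mathcal M(m,r)$ contains a non-regular language $L(K)$ if and only if $m\ge2$ and $r\ge2$.*

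**Theorem 2.** *If $K$ is non-recurrent and some shift of $K$ is primitive substitutive, then $L(K)\in\mathcal M(2,2)$. The topological entropies of the aperiodic $K$ of this kind are dense in $[0,\log2]$.*

**Theorem 3.** *No algorithm decides whether a grammar of dimension two and rank two generates a regular language, even if the grammar is promised to generate some $L(K)$.*

**Theorem 4.** *If $K$ is aperiodic and $S_k-S_{k-1}\to\infty$, then $L(K)$ lies in no class $\mathcal M(m,r)$.*

The last hypothesis holds for the Fibonacci map and for all infinitely renormalizable maps [15].

As an example, let $K_\infty=10111010\cdots$ be the Feigenbaum sequence, the fixed point of $1\mapsto10$, $0\mapsto11$. By Theorem 4, $L(K_\infty)$ is not multiple context-free. Now $100$ is the greatest word of length three in the unimodal order, and $K_\infty$ contains no $00$. Hence $100K_\infty$ is an aperiodic non-recurrent kneading sequence. By Theorem 2,
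$$L(100K_\infty)\ \text{is non-regular and belongs to}\ \mathcal M(2,2).$$
Thus Theorem 2 gives the "if" part of Theorem 1.

## III. Locks and Keys

Say that a language $M$ *carries* an infinite word $x$ if $M$ contains arbitrarily long prefixes of $x$, and every word of $M$ is either a prefix of $x$ or $\prec x$. If $M$ carries $x$ and $h$ is increasing and non-erasing, then $p\,h(M)$ carries $p\,h(x)$ for any word $p$. In this section we show that every aperiodic primitive substitutive word is carried by a language in $\mathcal M(2,2)$.

Let $\psi$ be a non-erasing morphism with an infinite fixed point $z$. Let $\tau$ be a morphism, possibly erasing, into words over an ordered alphabet. Write $[p]_n=\tau\psi^n(p)$. Suppose that nonempty words $u,w$ satisfy:

- (a) $uw$ occurs in $z$ with bounded gaps;
- (b) $\psi(w)$ begins with $uw$;
- (c) $[u]_j[w]_n\prec[uw]_n$ whenever $j\ne n$.

We call $u$ the *lock*, and any word beginning with $w$ a *key*. Condition (c) says that a key of level $n$ singles out the lock of the same level. More precisely, if $k$ is a key, $X'\preceq[u]_j$ and $Y\preceq[k]_n$, then
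$$X'Y\prec[uk]_n,\qquad\text{or else}\qquad j=n,\quad X'=[u]_n,\quad Y=[k]_n. \tag{1}$$
Indeed, $X'Y\prec[u]_j[k]_n$ unless both hypotheses are equalities, and $[u]_j[k]_n\prec[uk]_n$ unless $j=n$.

For pairs, write $(X,Y)\preceq(P,Q)$ if either $X\prec P$, or $X=P$ and $Y\preceq Q$.

**Lemma 1.** *Assume (a)–(c). Let $p,q$ be factors of $z$, with $q$ empty or a key. There is a grammar of dimension two and rank two with a nonterminal $A_{p,q}$ such that:*

1. *every pair derived by $A_{p,q}$ is $\preceq([p]_n,[q]_n)$ for some $n$;*
2. *$A_{p,q}$ derives $([p]_n,[q]_n)$ for every $n\ge0$.*

*Proof.* Choose $G$ so that every factor of $z$ of length $G$ contains $uw$. Take $B\ge G+|uw|$ at least as large as the lengths of the two given words. Introduce a nonterminal $A_{p,q}$ for every pair of words of length at most $B\max_a|\psi(a)|$. Take all rules of the following forms whose subscripts obey this bound, where $k$ is a key:
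$$
\begin{aligned}
&\text{(R0)}& A_{p,q}(\tau(p),\tau(q))&\leftarrow\\
&\text{(R1)}& A_{p,q}(X,Y)&\leftarrow A_{\psi(p),\psi(q)}(X,Y),\\
&\text{(R2)}& A_{puk,\,q}(XX'Y,\,Y')&\leftarrow A_{p,k}(X,Y),\ A_{u,q}(X',Y'),\\
&\text{(R3)}& A_{p,\,ukq}(X,\,X'YY')&\leftarrow A_{p,k}(X,Y),\ A_{u,q}(X',Y').
\end{aligned}
$$

We prove the first assertion for all nonterminals, by induction on derivations. Rules R0 and R1 are immediate. In R2 and R3, let
$$(X,Y)\preceq([p]_n,[k]_n),\qquad (X',Y')\preceq([u]_j,[q]_j).$$
If $X\prec[p]_n$, the conclusion holds at level $n$. Otherwise $X=[p]_n$ and (1) applies. Its first alternative gives the conclusion at level $n$, whatever $Y'$ is. In its second alternative $j=n$ and $X'=[u]_n$, so $Y'\preceq[q]_n$ and the conclusion holds again.

Let $\mathcal P$ be the set of pairs $(p,q)$ of factors of $z$ of length at most $B$, with $q$ empty or a key. We prove the second assertion for all of $\mathcal P$ by induction on $n$. Rule R0 gives $n=0$.

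Let $(p,q)\in\mathcal P$. By (b), $\psi(q)$ is empty or begins with $uw$. Scanning from the left for non-overlapping occurrences of $uw$ gives
$$\psi(p)=p_0\,uk_1\cdots uk_i,\qquad \psi(q)=uk_{i+1}\cdots uk_l,$$
where $0\le i\le l$, each $k_h$ is a key, and $|p_0|,|k_h|\le B$. Put $k_{l+1}=\varepsilon$. The pairs $(p_0,k_1)$ and $(u,k_h)$ belong to $\mathcal P$, so their level-$n$ values are derivable.

Applying R2 $i$ times gives the level-$n$ value of $(\psi(p),k_{i+1})$. If $l=i$, this pair is $(\psi(p),\psi(q))$. Otherwise, start from $(u,\varepsilon)$ and apply R3 with first premises $(u,k_l),\dots,(u,k_{i+2})$ in turn. This gives the level-$n$ value of $(u,uk_{i+2}\cdots uk_l)$. One more application of R3, with first premise $(\psi(p),k_{i+1})$, gives that of $(\psi(p),\psi(q))$. Rule R1 now yields level $n+1$ for $(p,q)$. ∎

To find a lock for a given word, we first bring the word into an ordered form.

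**Lemma 2.** *Let $x$ be aperiodic and primitive substitutive. Then $x=\alpha h(y)$ and $y=s\varphi(y)$, where $y$ is aperiodic and uniformly recurrent, $s$ is nonempty, $h$ and $\varphi$ are increasing, and $|\varphi(a)|\ge2$ for every letter $a$.*

*Proof.* For a nonempty prefix $\alpha$ of $x$, cut $x$ at the end of every occurrence of $\alpha$. After the initial $\alpha$, only finitely many different pieces $t$ appear. They form a prefix code, because $\alpha t$ contains $\alpha$ only as a prefix and as a suffix. Number them in increasing order. Then $x=\alpha h_\alpha(y_\alpha)$, where $h_\alpha$ is increasing and $y_\alpha$ is aperiodic and uniformly recurrent.

Up to renaming letters, $y_\alpha$ is the derived sequence of $x$ on $\alpha$. Durand's theorem [14, Theorem 2] states that a uniformly recurrent morphic word has finitely many derived sequences on its prefixes. Take an infinite sequence of prefixes of $x$, each a proper suffix of the next. Infinitely many of them give the same word $y$. Fix one of these, $\alpha$, and a much longer one, $\beta$.

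Every cut for $\beta$ is a cut for $\alpha$. Hence $\beta=\alpha h_\alpha(s)$ and $h_\beta=h_\alpha\varphi$ for a nonempty word $s$ and a morphism $\varphi$. Unique decoding gives $y=s\varphi(y)$. Since $h_\alpha$ preserves both $\prec$ and the prefix relation, and $h_\beta$ is increasing, $\varphi$ is increasing.

Finally, the length of any piece for $\beta$ is a period of $\beta$. As $x$ is aperiodic, these lengths tend to infinity with $|\beta|$. So $|\varphi(a)|\ge2$ when $\beta$ is long enough. ∎

**Lemma 3.** *Every aperiodic primitive substitutive word is carried by a language in $\mathcal M(2,2)$.*

*Proof.* It suffices to treat the word $y$ of Lemma 2. Being aperiodic, it has factors $ab$ and $ac$, where $a,b,c$ are letters and $b<c$. We may replace $\varphi$ by $\varphi^N$ and $s$ by $s\varphi(s)\cdots\varphi^{N-1}(s)$. By uniform recurrence we may therefore assume
$$\varphi(a)=e\,ab\,f\,ac\,g$$
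for some words $e,f,g$.

Add two letters $\circ$ and $\diamond$, and let $\tau$ erase them and fix the others. Let $\iota$ be the morphism which replaces $a$ by $\circ a$ and fixes the other old letters. Put
$$u=a\,\iota(bf)\,\circ,\qquad v=a\,\iota(c),$$
and define
$$\psi(\circ)=\iota(e)\,\circ,\qquad \psi(a)=uv\,\iota(g),\qquad \psi(\diamond)=\diamond\,\iota(s),$$
with $\psi(d)=\iota\varphi(d)$ for the remaining letters $d$. Then $\psi\iota=\iota\varphi$. Hence $z=\diamond\,\iota(y)$ is fixed by $\psi$, and $[\iota(p)]_n=\varphi^n(p)$.

Put $w=v\,\iota(g\varphi(c))$, so that $\psi(v)=uw$. The word $v$ occurs in $z$ with bounded gaps, which gives (a). The word $w$ begins with $v$, which gives (b).

For (c), observe that $\varphi^n(b)\prec\varphi^n(c)$ implies
$$[u]_n\prec[v]_n\qquad(n\ge0).$$
Also, $\psi(a)$ begins with $a$ and $\psi(u)$ begins with $u$.

If $j>n$, then $[u]_j$ begins with $[u]_{n+1}$, and $[u]_{n+1}\prec[v]_{n+1}=[uw]_n$.

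If $j<n$, then both $[w]_n$ and $[uw]_n$ begin with $[a]_{j+1}$, hence with $[uv]_j$. So $[u]_j[w]_n$ begins with $[u]_j[u]_j$, which is $\prec[u]_j[v]_j$, a prefix of $[uw]_n$. This proves (c).

The words $[\diamond]_n$ are arbitrarily long prefixes of $y$. By Lemma 1, the start rule $S(XY)\leftarrow A_{\diamond,\varepsilon}(X,Y)$ gives a language carrying $y$. ∎

## IV. Non-Recurrent Mappings

Admissibility is a condition on all suffixes of a word. For non-recurrent $K$, these conditions overlap only by a bounded amount.

**Lemma 4.** *Suppose that the prefix $\pi$ occurs only once in $K$, and that $M\in\mathcal M(2,2)$ carries $\theta(K)$. Then $L(K)\in\mathcal M(2,2)$. A grammar for it can be computed from $\pi$ and a grammar for $M$.*

*Proof.* Let $F$ be the set of finite words that are not $\rhd K$. A word $p$ belongs to $F$ exactly when $\theta(p)$ is a prefix of a word of $M$, or is $\prec$ a word of $M$. Thus $F$ is the image of $M$ under a rational transduction. So is $F'=\{p:p\pi\in F\}$.

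A word lies in $L(K)$ exactly when no factor of length at most $|\pi|$ is $\rhd K$ and every suffix beginning with $\pi$ lies in $F$. Cut the word as $p_0p_1\cdots p_n$ at the start of every occurrence of $\pi$. For $1\le j<n$, the suffix $p_j\cdots p_n$ begins with $p_j\pi$, which is not a prefix of $K$. This suffix therefore lies in $F$ exactly when $p_j\in F'$.

Now take the language
$$\{0,1\}^*\ \cup\ \{0,1\}^*(\#F')^*\#F .$$
Intersect it with the regular condition that the signs $\#$ mark exactly the starts of the occurrences of $\pi$ in the underlying binary word, and that no factor of that word of length at most $|\pi|$ is $\rhd K$. Erasing $\#$ gives $L(K)$. ∎

**Proof of Theorem 2.** Eventually periodic sequences have regular languages. So let $K=p\kappa$, with $\kappa$ aperiodic and primitive substitutive.

The word $\theta(\kappa)$ is aperiodic. It is morphic, since letter-to-letter sequential transducers preserve morphic words [16]. To see that it is uniformly recurrent, let $\Omega$ be the orbit closure of $\kappa$ under the shift $\sigma$, and consider the map
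$$(\omega,i)\mapsto(\sigma\omega,\,i+\omega_1)\quad\text{on }\Omega\times\mathbb Z/2 .$$
A minimal subset projects onto $\Omega$. Together with its image under $i\mapsto i+1$, which is also minimal, it covers the whole space. So every point is uniformly recurrent, and hence so is $\theta(\kappa)$.

Thus $\theta(K)$ is a finite word followed by an aperiodic primitive substitutive word. Lemmas 3 and 4 give $L(K)\in\mathcal M(2,2)$.

For density, recall that entropy is monotone in $K$, and that the entropies of eventually periodic kneading sequences are dense in $[0,\log2]$ [13,15]. Let $K',K''$ be two such sequences, with entropies $h'<h''$. It suffices to find a suitable $K$ between them.

The subshift with language $L(K'')$ is sofic. Counting loops at a vertex of a deterministic presentation gives an $n$ and a set $H$ of more than $e^{nh'}$ words of length $n$, all of whose concatenations lie in $L(K'')$. Let $Z$ be the subshift formed by the shifts of infinite concatenations, and let $\mu$ be its greatest element. Since $Z$ has entropy greater than $h'$, we have $\mu\rhd K'$.

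Choose distinct $p,q\in H$. Let $\kappa_N$ be the image of the Thue–Morse word under $0\mapsto p^N$, $1\mapsto q^N$. It is aperiodic and primitive substitutive. For large $N$, the word $p^N$ does not occur in $\kappa_1$. The orbit closures of $\kappa_1$ and $\kappa_N$ are then distinct minimal sets, hence disjoint. Let $\kappa$ be one of these two words whose orbit closure $\Omega$ misses $\mu$.

Take a prefix $v$ of $\mu$, ending at a boundary between words of $H$, so long that $v\rhd K'$ and $v\rhd\max\Omega$. Then $v\kappa\in Z$. Let $K$ be the greatest of the words $\sigma^j(v\kappa)$, $0\le j<|v|$. It exceeds every element of $\Omega$. Hence it is a non-recurrent kneading sequence with tail $\kappa$, and it lies between $K'$ and $K''$. ∎

**Proof of Theorem 3.** Consider functions $g:\mathbb N\to\mathbb N$ of the form
$$g(Ni+\rho)=a_\rho i+b_\rho\qquad(0\le\rho<N,\quad a_\rho,b_\rho\in\mathbb N),$$
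and orbits $n_{t+1}=g(n_t)$. Such functions simulate counter machines, with configurations coded by products of prime powers [17]. Add a counter that counts steps, and make halting configurations fixed. The orbit is then bounded exactly when the machine halts. So boundedness is undecidable, given $g$ and $n_0$.

Take the increasing morphism
$$\psi:\quad 0\mapsto0012,\quad 1\mapsto011,\quad 2\mapsto012,$$
with fixed point $z$. Let $\tau$ be the identity, $u=0$ and $w=1$. Conditions (a) and (b) are clear. For $d\ge1$, the word $\psi^d(0)$ begins with $00\prec01$. The word $0\psi^d(1)$ begins with $0011$ or $000$, while $\psi^d(01)$ begins with $0012$. Applying powers of $\psi$ gives (c). Lemma 1 therefore provides nonterminals $A_{0,1}$ and $A_{0,12}$.

Put $U_n=[0]_n$ and $W_n=[1]_n$. Say that a nonterminal *represents* $\Gamma\subset\mathbb N^2$ if it derives $(U_i,W_j)$ for every $(i,j)\in\Gamma$, and every pair $(X,Y)$ that it derives satisfies
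$$X\prec z,\qquad\text{or}\qquad X=U_i\ \text{ and }\ Y\preceq W_j\ \text{ for some }(i,j)\in\Gamma .$$
In both cases $X\preceq U_i$ for some $i$, so (1) can be applied to $X$. If $R$ represents $\Gamma$, define
$$
\begin{aligned}
R'(X'XY',\,Y)&\leftarrow R(X,Y),\ A_{0,12}(X',Y'),\\
R''(X,\,X'YY')&\leftarrow R(X,Y),\ A_{0,1}(X',Y').
\end{aligned}
$$

In the first rule, let $(X',Y')\preceq(U_n,[12]_n)$. By (1), either $X'XY'\prec[0012]_n=U_{n+1}$, or $X=U_n$ and $X'XY'=U_{n+1}$. So $R'$ represents $\Gamma+(1,0)$. In the second rule, $Y\preceq W_j$ and (1) give $X'YY'\preceq[011]_j=W_{j+1}$. So $R''$ represents $\Gamma+(0,1)$.

For each $\rho$, start from the pair $(U_\rho,W_{b_\rho})$ and allow a cycle consisting of $N$ rules of the first kind and $a_\rho$ rules of the second kind. By induction on derivations, this represents $(\rho,b_\rho)+\mathbb N\,(N,a_\rho)$. Taking the union over $\rho$, we obtain a nonterminal $R_g$ representing the graph of $g$.

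Now add the rules
$$H(\varepsilon,W_{n_0})\leftarrow\ ,\qquad H(XX'Y,\,Y')\leftarrow H(X,Y),\ R_g(X',Y').$$
Put $P_t=U_{n_0}W_{n_0}\cdots U_{n_{t-1}}W_{n_{t-1}}$. The nonterminal $H$ derives every pair $(P_t,W_{n_t})$. By (1) and induction, every pair it derives is $\preceq$ one of these. Its first components therefore carry
$$x=U_{n_0}W_{n_0}U_{n_1}W_{n_1}\cdots .$$

If the orbit is bounded, $x$ is eventually periodic. If not, $x$ contains every factor of $z$, including $[00]_n$ and $[01]_n$ for all $n$. It then has arbitrarily long factors with two different right extensions, so it is aperiodic.

Let $\gamma$ be the increasing morphism $0\mapsto001$, $1\mapsto0101$, $2\mapsto011$. Define $K$ by $\theta(K)=111\gamma(x)$. The word $\gamma(x)$ begins with $0$ and has no run of three equal letters. Hence $K$ begins with $100$ and contains no other $00$, so it is a kneading sequence. Lemma 4 with $\pi=100$ computes a grammar for $L(K)$. This language is regular exactly when the orbit is bounded. ∎

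## V. Obstructions

In this section every rule uses each of its variables exactly once. For each word we choose a derivation tree with the fewest nodes.

A *context* is the part of a tree between a node and one of its descendants, side branches included. It maps the tuple $(X_1,\dots,X_d)$ at the lower node to the tuple at the upper node. Its *shape* is this map with the terminals erased. There are finitely many shapes. We write $CD$ for $C$ placed above $D$.

As in the theory of two-way transducers, the useful contexts are those that lead from a nonterminal to itself and have an idempotent shape. Fix such a shape. Call a component *active* if it contains a variable, and *passive* otherwise. By idempotence, an active component $j$ contains $X_j$, and its other variables all have passive indices. In a context $C$ of this shape it has the form $\alpha_j^CX_j\beta_j^C$. The passive components of $C$ are constant words.

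For $C,D$ of this shape, let $l_j(C,D)$ and $r_j(C,D)$ be the words obtained from $\alpha_j^C$ and $\beta_j^C$ by substituting the passive components of $D$. For any tuple $V$, the active component $j$ of $C_1\cdots C_NV$ is
$$l_j(C_1,C_2)\cdots l_j(C_{N-1},C_N)\ (C_NV)_j\ r_j(C_{N-1},C_N)\cdots r_j(C_1,C_2). \tag{2}$$
The passive components are those of $C_1$.

**Lemma 5.** *Suppose that $M\in\mathcal M(m,1)$ contains every prefix of an infinite word $x$, and no word $\succ x$. Then $x$ is eventually periodic.*

*Proof.* Suppose that $x$ is aperiodic. By a theorem of Mignosi, Restivo and Salemi [18], an infinite word is eventually periodic if all its sufficiently long prefixes end in a cube. So infinitely many prefixes of $x$ do not end in a cube. We consider only these.

*Step 1: a repeated block.* In rank one a derivation is a sequence of rules. Shapes, labelled by their two nonterminals, form a finite semigroup after a zero is added. Simon's theorem [19] gives these sequences factorization trees of bounded height, in which the children of any node with more than two children all have the same idempotent image.

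Consider the least height at which the factors have unbounded length. Their children have bounded length and are unbounded in number. Hence our derivations contain arbitrarily long runs $C_1\cdots C_N$ of contexts of one idempotent shape, all taken from a fixed finite set $\Gamma$.

Among any $|\Gamma|+1$ consecutive contexts two are equal. This gives a block $EC$ of bounded length in which $E$ begins with $C$. One such block has arbitrarily many disjoint occurrences. Thus, for fixed $E$ and $C$ and arbitrarily large $T$, the derivation of one of our prefixes $P$ contains
$$E\,Z_1\,E\,Z_2\cdots Z_{T-1}\,E\;C,$$
where every $Z_i$ begins with $C$.

*Step 2: gathering the copies.* Replace the part before the last $C$ by any product $Z$ of the blocks $E,Z_i$. By (2), the word derived is
$$y_0\,h_1(Z)\,y_1\cdots h_d(Z)\,y_d,$$
where the $y_j$ are fixed and each $h_j$ is a morphism or an anti-morphism.

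Consider a segment $EZE$ in a derivation of $P$. Suppose that $p=h_j(E)$ and $q=h_j(Z)$ fail to commute for some $j$, and take the first such $j$. One of $ppq$ and $qpp$ is $\succ pqp$. Replacing the segment by $EEZ$ or by $ZEE$ then gives a word $\succ P$, which is impossible. So all these pairs commute, and $EZE$ may be replaced by $EEZ$ without changing $P$.

We can therefore bring the $T$ copies of $E$ together. Varying their number gives words
$$y_0V(t)\in M,\qquad V(t)=u_1^ty_1\cdots u_d^ty_d\quad(t\ge0),\qquad P=y_0V(T),$$
with new words $y_j$, and with $u_j=h_j(E)$ of bounded length. Some $u_j$ is nonempty, by minimality of the derivation. We discard the empty ones.

*Step 3: changing the exponent.* Let $\ell=|u_1|$ and take $T\ge\max(2\ell,3)$. Since $P$ does not end in a cube, $V(T)$ is not a prefix of $u_1^\infty$. At the first mismatch, let $V(T)$ have the letter $a$ and $u_1^\infty$ the letter $b$.

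The length of each $u_i^\ell$ is a multiple of $\ell$. So if the first $\ell$ copies in a block $u_i^T$ precede the mismatch, then the whole block does. Inserting or deleting $u_i^\ell$ in such a block preserves both the agreement with $u_1^\infty$ and the phase of what follows. If a block contains the mismatch, it does so within its first $\ell$ copies, and these are still present for $t=T\pm\ell$.

Consequently $V(T\pm\ell)$ also first differ from $u_1^\infty$ by having $a$ in place of $b$. The mismatch is strictly later for $T+\ell$ and strictly earlier for $T-\ell$, because the first block always precedes it. If $a<b$, then $V(T+\ell)\succ V(T)$. If $a>b$, then $V(T-\ell)\succ V(T)$. In both cases $M$ contains a word $\succ x$, a contradiction. ∎

**Proof of Theorem 1.** The case $m,r\ge2$ was deduced from Theorem 2 in Section II. For the other cases, let $L(K)\in\mathcal M(m,r)$. The language $M=\theta(L(K))$ is in the same class, and its greatest word of each length is a prefix of $x=\theta(K)$.

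If $r=1$, Lemma 5 shows that $x$ is eventually periodic.

If $m=1$, we use the theorem of Berstel and Boasson [11]: the lexicographically least words of each length in a context-free language form a context-free language. Reversing the order of the alphabet, we see that the prefixes of $x$ form a context-free language. The pumping lemma gives prefixes $y_0u_1^ty_1u_2^ty_2$ for all $t$, with $u_1u_2\ne\varepsilon$. Hence $x=y_0u_1^\infty$ or $x=y_0y_1u_2^\infty$.

In both cases $K$ is eventually periodic, so $L(K)$ is regular. ∎

For arbitrary rank, a weaker insertion property survives.

**Lemma 6.** *For every multiple context-free language $M$ there is a constant $B$ with the following property. For each $n$, every sufficiently long word of $M$ has a prefix $p$ with $|p|\ge n$ for which there is a word $u$, $1\le|u|\le B$, such that every $pu^t$ is a prefix of a word of $M$.*

*Proof.* By Ramsey's theorem there is an $H$ such that every downward path of $H+1$ nodes contains four consecutive contexts $D,C',C'',E$ with the same nonterminal and the same idempotent shape. Put $C=C'C''$. This context contains a terminal. Otherwise it would act exactly as $C'$ does, and the tree would not be minimal.

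We claim that there is a $B$ such that, for every $N$, each sufficiently large tree contains $N$ disjoint configurations $DCE$ with at most $B$ terminals each. The subtrees of height exactly $H$ are disjoint and of bounded size, so we are done if there are $N$ of them. Otherwise, the nodes of height at least $H$ form a large tree with fewer than $N$ leaves. It contains a long unbranched path, whose side branches in the full tree have height less than $H$. Cutting this path into segments of $H+1$ nodes proves the claim.

Take $N=n+B+1$. In one of the configurations, no terminal of $C$ lies among the first $n+B$ letters of the derived word. Replace $DCE$ by $DC^{t+1}E$. By (2), this inserts $l_j(C,C)^t$ between $l_j(D,C)$ and $l_j(C,E)$, and likewise on the right, for each active $j$. Nothing else changes.

Suppose that $l_j(C,C)$ is nonempty. Then either $\alpha_j^C$ contains a terminal, or it contains a variable whose passive component in $C$ is nonempty. In the first case a terminal of $C$ lies in $l_j(C,E)$. In the second case one lies in $l_j(D,C)$, since $D$ has the same shape as $C$. So the insertion point is within distance $B$ of a terminal of $C$. The same holds for $r_j$.

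Every nonempty insertion is therefore preceded by at least $n$ letters. The words $l_j(C,C)$ and $r_j(C,C)$ together contain each terminal of $C$ exactly once, so their total length lies between $1$ and $B$. The leftmost nonempty insertion gives $p$ and $u$. ∎

**Proof of Theorem 4.** We use the automaton form of Hofbauer's tower [15]. The words of $L(K)$ are the labels of the paths from $0$ in the following deterministic graph on $\mathbb N$:

1. there is a loop at $0$ labelled $0$;
2. there is an edge $n\to n+1$ labelled $K_{n+1}$;
3. for each $k\ge1$ there is a *jump* $S_k-1\to S_k-S_{k-1}$ labelled $1-K_{S_k}$.

Each difference $S_k-S_{k-1}$ is itself a cutting time.

Suppose that $L(K)$ is multiple context-free, and apply Lemma 6 to long prefixes of $K$. Since there are finitely many words of length at most $B$, a single $u$ has the property that $u^\infty$ labels a path from the state $n$ for infinitely many $n$.

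Put $\delta(n)=\min\{S_k-S_{k-1}:S_k>n\}$ for $n\ge1$. This function is nondecreasing and tends to infinity. Since $K$ is aperiodic, the path from $n$ labelled $u^\infty$ makes infinitely many jumps. Its first jump lands at a cutting time $S_i\ge\delta(n)$. Its second jump leaves from some $S_l-1$ with $l>i$.

Consider the last $S_l-S_{l-1}$ letters read, up to and including the second jump. They all belong to $u^\infty$, because $S_{l-1}\ge S_i$. By the definition of $S_l$, they spell a prefix of $K$. Its length is at least $\delta(\delta(n))$.

Thus every prefix of $K$ is a factor of $u^\infty$. This makes $K$ periodic, a contradiction. ∎

We close with a remark on scope. Theorem 1 settles the question for every pair $(m,r)$, but Theorems 2 and 4 do not classify all individual kneading sequences. In particular, we leave open whether a recurrent aperiodic kneading sequence can have a multiple context-free language.
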